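\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Minimum Diameter of Double-Loop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d(N)$ be the least diameter of a double-loop network, that is, of a circulant digraph of degree two, on $N$ vertices. Wong and Coppersmith showed in 1974 that $\Delta(N)=d(N)+2-\sqrt{3N}$ is non-negative. We determine the size of $\Delta(N)$ for almost all $N$. It has order $(\log N)^{1/4}$, and for an explicit arithmetic factor $\kappa(N)$ the integers with
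\[
\Delta(N)>x\,\kappa(N)^{-1/2}(\log N)^{1/4}
\]
have density $e^{-x^2}$. The same holds if one of the two steps must equal $1$. We also prove that $\Delta(N)\ll N^{2/9+\eps}$ for all $N$ and that $\Delta(N)\gg(\log N)^{1/2}$ for infinitely many $N$. Both exponents were previously $1/4$.
\end{abstract}

\section{Introduction}

Let $N\ge4$ and $\gcd(a,b,N)=1$. The \emph{double-loop network} with steps $a,b$ is the digraph on $\Z/N\Z$ with arcs $i\to i+a$ and $i\to i+b$. We denote its diameter by $d(N;a,b)$ and put
\[
d(N)=\min_{a,b}d(N;a,b),\qquad d_1(N)=\min_b d(N;1,b).
\]
Equivalently, $d(N)$ is the least order of an additive basis of $\Z/N\Z$ with three elements. The corresponding \emph{excesses} are
\[
\Delta(N)=d(N)+2-\sqrt{3N},\qquad \Delta_1(N)=d_1(N)+2-\sqrt{3N}.
\]
The letter $p$ denotes a prime. We call $p$ \emph{split} if $p\equiv1\pmod 3$ and \emph{inert} if $p\equiv2\pmod3$. Density means natural density, and ``almost all'' means outside a set of density zero.

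\medskip
\noindent\textbf{Background.} The problem of minimizing the diameter goes back to Wong and Coppersmith \cite{WC}. Their argument gives $0\le\Delta(N)\le\Delta_1(N)$; see also Fiol, Yebra, Alegre and Valero \cite{FYAV}. How far this lower bound is from the truth has remained open. Many infinite families of $N$ with small excess are known; see Erd\H{o}s and Hsu \cite{EH} and the surveys \cite{BCH,Hwang}. For general $N$, Hwang and Xu \cite{HX} proved in 1987 that $\Delta_1(N)\le2(3N)^{1/4}+O(1)$, and R{\o}dseth \cite{Rodseth} removed the factor $2$. In the other direction, an unpublished result of Coppersmith, recorded in the surveys, states that the excess is $\gg(\log N)^{1/4}$ for infinitely many $N$. There are infinitely many $N$ with $d(N)<d_1(N)$; see Aguil\'o, Sim\'o and Zaragoz\'a \cite{ASZ}. For the different problem in which the steps are chosen at random, see Marklof and Str\"ombergsson \cite{MS}.

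\medskip
\noindent\textbf{Main results.} Let $\sigma_3(N)$ be $\frac{14}{9}$, $\frac{50}{27}$ or $\frac{52}{27}$ according as $\gcd(N,9)$ is $1$, $3$ or $9$, and let
\[
\kappa(N)=3^{-1/4}\sigma_3(N)\prod_{p\text{ inert}}\Bigl(1-\frac1{p^2}\Bigr)^{1/2}\prod_{\substack{p\text{ inert}\\ p\mid N}}\Bigl(1+\frac1p\Bigr).
\]

\begin{thm}\label{main_law}
For every $x>0$, the set of integers $N$ such that
\[
\Delta(N)>x\,\kappa(N)^{-1/2}(\log N)^{1/4}
\]
has density $e^{-x^2}$.
\end{thm}

\begin{thm}\label{main_unit}
For almost all $N$ we have $d_1(N)=d(N)$. Hence Theorem~\ref{main_law} also holds for $\Delta_1$.
\end{thm}

Since $\kappa$ is bounded away from zero and has bounded mean, we obtain:

\begin{cor}
If $g(N)\to\infty$, then for almost all $N$
\[
(\log N)^{1/4}/g(N)\le\Delta(N)=\Delta_1(N)\le g(N)(\log N)^{1/4}.
\]
\end{cor}

Thus the order of magnitude found by Coppersmith is the typical one. It is not the largest:

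\begin{thm}\label{main_bounds}
\begin{enumerate}[(a)]
\item There is $c>0$ such that $\Delta_1(N)\ge\Delta(N)\ge c(\log N)^{1/2}$ for infinitely many $N$.
\item For every $\eps>0$ and every $N$ we have $\Delta(N)\ll_\eps N^{2/9+\eps}$.
\end{enumerate}
\end{thm}

We do not determine the maximal order of $\Delta$. The constant in (b) is ineffective, and we obtain (b) for $\Delta_1$ only when $N$ has at most two distinct prime factors.

\medskip
\noindent\textbf{Values of quadratic forms.} Theorem~\ref{main_law} comes from a Poisson law for \emph{Loeschian numbers}, the positive integers of the form $a^2-ab+b^2$. For values of a binary quadratic form in short intervals, Poisson laws have been derived from conjectures of Hardy--Littlewood type \cite{FKR,Heimrath}. Our problem has two long averaging variables, and this allows an unconditional proof. A related result for almost all integers is that of Sun and Zhao \cite{SZ} on Linnik's microsquare problem.

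Theorem~\ref{main_bounds}(b) rests on representing an integer by an indefinite ternary form with one small variable. For the form $x_1^2+x_2^2-x_3^2$, such questions were studied by Friedlander and Iwaniec \cite{FI}, Chojecki \cite{Chojecki} and Baier \cite{Baier}.

\medskip
\noindent\textbf{Outline of the proof.} There are three steps.

\begin{enumerate}[(1)]
\item \emph{A norm equation} (Section~\ref{sec_prelim}). The L-shaped tile of a network corresponds to a solution of $|z|^2-|w|^2=3N$ in Eisenstein integers. The excess measures how far $z$ must move from $\sqrt{3N}$ before $|z|^2-3N$ becomes Loeschian. An excess of $E$ allows about $E^2$ trials, each succeeding with probability of order $(\log N)^{-1/2}$.
\item \emph{Independence of the trials} (Section~\ref{sec_poisson}). If $3N=S^2-m$, the trials are values of linear forms $m+jS+\text{const}$. Their correlations factorize on average over the slopes $j$. The proof combines a short Fourier argument with the weighted Cauchy--Schwarz method of Green and Tao \cite{GT} and the densification idea of Conlon, Fox and Zhao \cite{CFZ}.
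\item \emph{Conclusions} (Section~\ref{sec_proofs}). Theorem~\ref{main_law} follows from steps (1) and (2), and Theorem~\ref{main_unit} from the freedom in the choice of $w$. For Theorem~\ref{main_bounds}(a) we adapt a construction of Richards \cite{Richards}. For part (b) we use Duke's equidistribution of closed geodesics \cite{Duke} at small scales, following the method of Humphries and Radziwi{\l}{\l} \cite{HR}.
\end{enumerate}

\section{Preliminaries}\label{sec_prelim}

\subsection{L-shapes}

For a lattice $\Lambda\subset\Z^2$ of finite index, let $d(\Lambda)$ be the least $d$ such that every coset of $\Lambda$ in $\Z^2$ contains a point with non-negative coordinates of sum at most $d$. Then $d(N;a,b)=d(\Lambda)$ for $\Lambda=\{(i,j):ia+jb\equiv0\pmod N\}$. So $d(N)$ is the minimum of $d(\Lambda)$ over the lattices with $\Z^2/\Lambda$ cyclic of order $N$.

\begin{lem}[\cite{WC,FYAV}]\label{lem_L}
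\begin{enumerate}[(a)]
\item Every $\Lambda$ has a basis $(l,-v)$, $(-u,h)$ with $0\le u\le l$, $0\le v\le h$ and $d(\Lambda)+2=l+h-\min(u,v)$.
\item If $0\le u<l$ and $0\le v<h$, the lattice with this basis satisfies $d(\Lambda)+2\le l+h-\min(u,v)$.
\end{enumerate}
\end{lem}

The tile behind this lemma is an $l\times h$ rectangle with a $u\times v$ rectangle removed from its upper right corner. In (a) it is obtained by ordering the non-negative quadrant by coordinate sum and taking the first point of each coset.

The index of the lattice is $lh-uv$. The quotient is cyclic if and only if $\gcd(l,h,u,v)=1$. If $\gcd(l,u)=1$, the quotient is generated by $(0,1)$, so one step can be taken to be $1$.

\subsection{A norm equation}

Let $\omega=(-1+\sqrt{-3})/2$ and $\OO=\Z[\omega]$. The set $\B=\{|w|^2:0\ne w\in\OO\}$ of Loeschian numbers consists of the positive integers in which every inert prime has even exponent. Put
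\[
\alpha=l+u\omega,\qquad\beta=h+v\bar\omega,\qquad z=\alpha+\beta,\qquad w=\bar\omega\alpha+\omega\beta.
\]
Then
\begin{equation}\label{eq_inverse}
\alpha=\frac{\omega z-w}{\sqrt{-3}},\qquad\beta=\frac{w-\bar\omega z}{\sqrt{-3}},\qquad |z|^2-|w|^2=3(lh-uv).
\end{equation}
Hence the quadruples $(l,h,u,v)\in\Z^4$ correspond bijectively to the pairs $(z,w)\in\OO^2$ with $z\equiv w\pmod{\sqrt{-3}}$. For $z=(s+t\sqrt{-3})/2$ we write $\rho(z)=(s+|t|)/2$. In the correspondence above $t=u-v$ and $\rho(z)=l+h-\min(u,v)$.

\begin{defn}
Let $N$ be given. An element $z\in\OO$ is \emph{admissible at $p$} unless either $p$ is inert and divides both $z$ and $N$, or $p=3$, $27$ divides $|z|^2$ and $9$ divides $N$. It is \emph{admissible} if it is admissible at every prime.
\end{defn}

\begin{prop}\label{prop_norm}
Let $N$ be sufficiently large.
\begin{enumerate}[(a)]
\item If $\Delta(N)\le N^{1/3}$, there is an admissible $z=(s+t\sqrt{-3})/2$ with $t\ge0$ such that
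\[
\rho(z)=d(N)+2,\qquad |z-\sqrt{3N}|\ll\Delta(N),\qquad |z|^2-3N\in\B\cup\{0\}.
\]
\item Let $z$ be admissible, $|z-\sqrt{3N}|\le N^{1/3}$ and $n=|z|^2-3N\in\B$. Then there is $w\equiv z\pmod{\sqrt{-3}}$ with $|w|^2=n$ such that no rational prime divides both $\alpha$ and $\beta$, and $d(N)+2\le\rho(z)$. If $w$ can be chosen so that no rational prime divides $\alpha$, then $d_1(N)+2\le\rho(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma~\ref{lem_L}(a) to an optimal lattice. After exchanging the coordinates we may assume $t\ge0$, so that $z=\rho+t\omega$ with $\rho=\rho(z)$. As $l\le\rho$ and $h\le\rho-t$, we have $N\le\rho(\rho-t)$. Also $3N\le|z|^2=\rho^2-t(\rho-t)$. Hence $t\le\rho(\rho^2-3N)/N\ll\Delta(N)$. If $z$ were not admissible at $p$, then $z$ and $w$ would both be divisible by $p$ (for inert $p$) or by $3\sqrt{-3}$ (for $p=3$). By \eqref{eq_inverse}, $p$ would divide $l,h,u,v$, which is impossible.

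(b) Choose $w$ of norm $n$ not divisible by any split prime, by using only one of the two factors of each such prime. Since $|w|^2\equiv|z|^2\pmod3$, we can choose its sign so that $w\equiv z\pmod{\sqrt{-3}}$. Suppose that $p$ divides $\alpha$ and $\beta$. Then $p$ divides $z$ and $w$, and $p^2\mid N$, so $p=3$. In this case replace $w$ by $-w$. If the new $\alpha$ were also divisible by $3$, then $3\sqrt{-3}$ would divide $z$, contrary to admissibility.

Finally, $|w|=o(\sqrt N)$, so \eqref{eq_inverse} gives $l,h\sim\frac23\sqrt{3N}$ and $u,v\sim\frac13\sqrt{3N}$. Both inequalities now follow from Lemma~\ref{lem_L}(b).
\end{proof}

\subsection{Loeschian numbers in progressions}

Let $R$ be a large integer, $W_0=R!$ and $W=W_0^R$. Let $\B_R$ be the set of elements of $\B$ with no inert prime factor greater than $R$, and put
\[
C=(2\sqrt3)^{-1/2}\prod_{p\text{ inert}}(1-p^{-2})^{-1/2},\qquad C_R=C\prod_{p>R\text{ inert}}(1-p^{-2}).
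\]
Let $\mathcal N_p\subset\Z_p$ be the set of local norms. It is $\Z_p$ for split $p$. It is the set of elements of even valuation, of measure $p/(p+1)$, for inert $p$. For $p=3$ it is $\bigcup_{i\ge0}3^i(1+3\Z_3)$, of measure $1/2$. Let $\mu_p$ be the indicator function of $\mathcal N_p$ divided by its measure, and let $\mu(a)$ be the mean of $\prod_{p\le R}\mu_p$ over the residue class $a$ modulo $W$.

\begin{lem}\label{lem_landau}
Fix $R$ and $A$. As $y\to\infty$, uniformly for $y(\log y)^{-A}\le H\le 2y$,
\[
\#\{n\in\B_R: y<n\le y+H,\ n\equiv a\ (\mathrm{mod}\ W)\}=\bigl(C_R\,\mu(a)+o(1)\bigr)\frac{H}{W\sqrt{\log y}}.
\]
Moreover, $\B$ has $(C+o(1))H/\sqrt{\log y}$ elements in $(y,y+H]$.
\end{lem}

\begin{proof}
Let $g=\gcd(a,W)$ and let $g_0$ be the product of the inert primes with odd exponent in $g$. The multiples of $g$ in $\B_R$ form the set $gg_0\B_R$. So the count is either zero or reduces to a count in a reduced residue class modulo $W/g$. For a Dirichlet character $\chi$, the Euler product gives
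\[
\sum_{n\in\B_R}\chi(n)n^{-s}=\bigl(L(s,\chi)L(s,\chi\chi_{-3})\bigr)^{1/2}G_\chi(s),
\]
with $G_\chi$ holomorphic and bounded for $\operatorname{Re}s>2/3$. By the Selberg--Delange method \cite[Chapter II.5]{Tenenbaum}, the counting function has an expansion $y\sum_{i\ge0}c_i(\log y)^{-1/2-i}$ to any order. Taking differences gives the formula, with $c_0$ in place of $C_R\mu(a)/W$.

The behaviour at $s=1$ of the untwisted series shows that the constants $c_0$ of all classes add up to $C_R$. To find their ratios, give $n\in\B_R$ a weight proportional to $n^{-s}$ and let $s\to1^+$. The exponents of the primes $p\le R$ in $n$ are independent, and their laws tend to those given by the densities $\mu_p$. The remaining factor of $n$ is independent of them. It becomes equidistributed among the units modulo $W$ that are $1$ modulo $3$, because only the principal character and $\chi_{-3}$ produce a singularity. The limit law of $n$ modulo $W$ is therefore $\mu/W$. The statement on $\B$ is proved in the same way.
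\end{proof}

Put $\sigma_p(N)=1$ for split $p$. For inert $p$ put $\sigma_p(N)=1-p^{-2}$ if $p\nmid N$, and $\sigma_p(N)=(1-p^{-2})(1+p^{-1})$ if $p\mid N$. Then
\[
\kappa(N)=\sqrt2\,C\prod_p\sigma_p(N),\qquad\text{and we set}\qquad \kappa_R(N)=\sqrt2\,C_R\prod_{p\le R}\sigma_p(N).
\]

\begin{lem}\label{lem_local}
Uniformly in $N$,
\[
\frac1{W^2}\sum_{z}\mu(|z|^2-3N)=\prod_{p\le R}\sigma_p(N)+O(1/R),
\]
where the sum is over the $z\in\OO/W\OO$ that are admissible at all $p\le R$.
\end{lem}

\begin{proof}
The mean factorizes over the primes $p\le R$, and split primes contribute $1$. For the other primes let $z$ be uniform in $\OO\otimes\Z_p$. We compute the probability $P$ that $z$ is admissible at $p$ and $n=|z|^2-3N\in\mathcal N_p$. The norm of a uniform unit is uniform in $\Z_p^\times$ for inert $p$, and in $1+3\Z_3$ for $p=3$.

Let $p$ be inert. If $p\mid N$, then $z$ is admissible exactly when it is a unit, so $P=1-p^{-2}$. If $p\nmid N$, then $p\mid n$ with probability $(p+1)/p^2$, and in that case $n$ is uniform in $p\Z_p$. So its valuation is odd with probability $1/p$, and $P=1-1/p$.

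Let $p=3$. If $z$ is a unit, then $n\in\mathcal N_3$. Otherwise $z=\sqrt{-3}\,z_1$ and $n=3(|z_1|^2-N)$. If $3\nmid N$, then $|z_1|^2-N\in\mathcal N_3$ with probability $1/3$: this happens for half of the units $z_1$ if $N\equiv1\pmod 3$, and for the non-units if $N\equiv2\pmod 3$. Hence $P=\frac23+\frac19=\frac79$. Repeating the argument gives $P=\frac23+\frac29+\frac1{27}=\frac{25}{27}$ if $\gcd(N,9)=3$, and $P=\frac23+\frac29+\frac2{27}=\frac{26}{27}$ if $9\mid N$.

Dividing $P$ by the measure of $\mathcal N_p$ gives $\sigma_p(N)$ in every case. Averaging $\mu_p$ over classes modulo $W$ changes it only where $p^R\mid n$. The admissible $z$ with this property have measure $O(2^{-R})$. As $\prod_{p\le R}\sigma_p(N)\ll\log R$, the lemma follows.
\end{proof}

\section{A Poisson law for Loeschian numbers}\label{sec_poisson}

Fix $x>0$. Let $Y$ be a large integer and
\[
\Omega=\{(m,S)\in\Z^2:\ Y<S\le2Y,\ 0\le m\le2S-2\}.
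\]
Through $3N=S^2-m$, the points of $\Omega$ with $m\equiv S^2\pmod3$ correspond bijectively to the integers $N\in(Y^2/3,4Y^2/3]$. Here $S=\lceil\sqrt{3N}\rceil$. We write $\Prob$ for the uniform probability on these integers. Put
\[
\delta=\frac{C_R}{\sqrt{\log Y}},\qquad E_R(N)=x\,\kappa_R(N)^{-1/2}(2\log Y)^{1/4}.
\]
Choose an integer $J\asymp_x(\log Y)^{1/4}$, independent of $R$, with $J\ge2E_R(N)$ for all $N$. Let
\[
I=\{\zeta=(j+t\sqrt{-3})/2\in\OO:\ 1\le j\le J,\ 0\le t\le J\},
\]
so that $\delta|I|\ll_x1$. We call $j$ the \emph{slope} of $\zeta$, and write
\[
n_\zeta=|S+\zeta|^2-3N=m+jS+|\zeta|^2 .
\]
Let $\psi_\zeta(m,S)$ be $1$ if $m\equiv S^2\pmod3$, $\rho(\zeta)\le E_R(N)$ and $S+\zeta$ is admissible at all $p\le R$, and let it be $0$ otherwise. This function has period $W_0$ in both variables. Define
\[
f_\zeta=\delta^{-1}\psi_\zeta\,\one_{\B_R}(n_\zeta),\qquad \xi=\delta\sum_{\zeta\in I}f_\zeta .
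\]
Thus $\xi$ counts the successful trials.

\begin{thm}\label{thm_poisson}
For every $k\ge1$ there is $c>0$ such that, for all large $R$ and all $Y\ge Y_0(R,k,x)$, the mean of $\xi(\xi-1)\cdots(\xi-k+1)$ with respect to $\Prob$ is $x^{2k}+O_{k,x}(R^{-c})$. Consequently
\[
\lim_{R\to\infty}\limsup_{Y\to\infty}\bigl|\Prob(\xi=0)-e^{-x^2}\bigr|=0 .
\]
\end{thm}

The second assertion follows from the first by the Bonferroni inequalities. In the rest of this section implied constants may depend on $k$ and $x$, but not on $R$ unless indicated. The symbol $o(1)$ refers to $Y\to\infty$ with $R$ fixed. The constant $c=c(k)>0$ may decrease from line to line.

\subsection{Sieve weights}

Let $\mathcal P$ be the set of inert primes with $R<p\le Y^{1/(10\log R)}$. Put $\nu(n)=\prod_{p\in\mathcal P}(1-1/p)^{-1}$ if $n$ has no prime factor in $\mathcal P$, and $\nu(n)=0$ otherwise. By Mertens' theorem for progressions,
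\begin{equation}\label{eq_majorant}
\delta^{-1}\one_{\B_R}\ll(\log R)\,\nu .
\end{equation}
For a set $\JJ$ of $O(1)$ slopes let
\[
\eta=\eta(\JJ)=\frac1R+\sum_{\substack{j,j'\in\JJ\\ j\ne j'}}\ \sum_{\substack{p>R\\ p\mid j-j'}}\frac1p .
\]
Suppose that the slopes are chosen independently, each value having probability $O(1/J)$. Then $j-j'$ is a non-zero multiple of $q$ with probability $O(1/q)$. Hence $\eta$ has mean $O(1/R)$. Expanding $\prod_{p\mid j-j'}(1+A/p)$ as a divisor sum and using H\"older's inequality, we also see that $e^{O(\eta)}$ has bounded mean. Therefore
\begin{equation}\label{eq_eta}
\text{the mean of }\eta^ce^{O(\eta)}\text{ is }O(R^{-c})\qquad(0<c\le\tfrac12).
\end{equation}

Below, $\E$ denotes the mean over $(m,S)\in\Omega$ and over $O(1)$ further integer variables, each in an interval of length at least $Y^{1/2}$.

\begin{defn}
A \emph{$\JJ$-system} is a family of $O(1)$ integral affine forms in these variables with the following properties. The linear parts are pairwise distinct and have coefficients $O_R(J)$. The coefficient of $m$ is always $1$. If a variable has different coefficients in two forms, then every prime factor $p>R$ of the difference divides $j-j'$ for some distinct $j,j'\in\JJ$.
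\end{defn}

\begin{lem}\label{lem_sieve}
If $L_1,\dots,L_r$ is a $\JJ$-system, then $\E\prod_i\nu(L_i)=e^{O(\eta)}$.
\end{lem}

\begin{proof}
For $p\in\mathcal P$ let $g(p)$ be the proportion of points modulo $p$ at which $\prod L_i$ vanishes. Then $g(p)\le r/p$. If $p$ divides no difference of distinct elements of $\JJ$, the forms define distinct hyperplanes modulo $p$, so $g(p)=r/p+O(p^{-2})$. For squarefree $q\le Y^{1/10}$ composed of primes in $\mathcal P$, the proportion of points in our range with $q\mid\prod L_i$ is $\prod_{p\mid q}g(p)+O(qY^{-1/2})$.

We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $Y^{1/10}$. The ratio of the logarithms of the level and of the sifting limit is $\log R$. So the proportion of points that survive is $(1+O(1/R))\prod_{p\in\mathcal P}(1-g(p))$. Dividing by $\prod_{p\in\mathcal P}(1-1/p)^r$ gives the result.
\end{proof}

\begin{lem}\label{lem_remove}
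Let $L_0,\dots,L_r$ be a $\JJ$-system whose further variables range over intervals of length at least $Y^{2/3}$. Let $|g_i|\le\nu$, and let $\psi$ be a function with $|\psi|\le1$ and with period $W_0$ in every variable. Then
\[
\E\,\psi\cdot\bigl(\nu(L_0)-1\bigr)\prod_{i=1}^rg_i(L_i)\ll\eta^ce^{O(\eta)} .
\]
\end{lem}

\begin{proof}
For each $i\ge1$ choose a variable whose coefficients in $L_i$ and $L_0$ differ, and let $c_{i,e}$ be its coefficient in $L_e$. Increase this variable by $W_0y_i$ and decrease $m$ by $W_0c_{i,i}y_i$, where $y_i$ is a new variable with $|y_i|\le Y^{1/2}$. Since $\nu\ll\sqrt{\log Y}$, these shifts change the mean by $o(1)$. They do not change $\psi$, and the coefficient of $y_i$ in $L_e$ is $W_0(c_{i,e}-c_{i,i})$. Thus $L_0$ depends on every $y_i$, while $L_i$ does not depend on $y_i$.

For $i=1,\dots,r$ in turn we apply the Cauchy--Schwarz inequality in the form
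\[
|\E\,PQ|^2\le\E P^*\cdot\E\bigl[P^*\,Q(y_i)\,Q(y_i')\bigr].
\]
Here $P$ is the product of the factors that do not involve $y_i$, $Q$ is the product of the others, and $y_i'$ is a new copy of $y_i$. The majorant $P^*$ is obtained from $P$ by dropping $\psi$ and replacing each $g_e$ by $\nu$.

At every stage the forms make up a $\JJ$-system. Indeed, copies of different $L_e$ differ in the original variables, and two copies of the same $L_e$ differ in a variable that was duplicated. The condition on prime factors is inherited. So each $\E P^*$ is $e^{O(\eta)}$ by Lemma~\ref{lem_sieve}.

After the last step every $g_e$ has been replaced by $\nu$. We are left with the mean of a product of weights $\nu$ and of $2^r$ factors $\nu-1$. Expand the latter. By Lemma~\ref{lem_sieve} each term is $\pm(1+O(\eta e^{O(\eta)}))$, and the main terms cancel.
\end{proof}

\subsection{Averaging along lines}

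For functions on $\Z^2$ write $\langle F,G\rangle=|\Omega|^{-1}\sum_{\Z^2}FG$ and $\|F\|^2=\langle F,F\rangle$. Let $U=Y(\log Y)^{-10k}$ and $U'=U/\log Y$. Define commuting self-adjoint operators by
\[
T_jF(m,S)=\mathop{\E}_{|y|\le U}F(m-jW_0y,\,S+W_0y),\qquad
\Pi F(m,S)=\mathop{\E}_{|y|,|y'|\le U'}F(m+Wy,\,S+Wy').
\]
If $\zeta$ has slope $j$, then
\begin{equation}\label{eq_invariant}
T_jf_\zeta=f_\zeta,\qquad\text{and}\qquad \Pi f_\zeta=\psi_\zeta\,\mu(n_\zeta)+o(1)\quad\text{uniformly on }\Omega .
\end{equation}
The first relation is immediate. The second is Lemma~\ref{lem_landau}, applied to the mean over $y$.

All products that occur below are $O((\log Y)^{2k})$, and all shifts are $O_R(JU)$. Points near the boundary of $\Omega$ therefore contribute $o(1)$, and we may ignore the cut-off to $\Omega$ at shifted points.

\begin{prop}\label{prop_projection}
For $\zeta_1,\dots,\zeta_{k-1}\in I$ put
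\[
F=\one_\Omega\,\one_{m\equiv S^2\,(3)}\prod_{i<k}f_{\zeta_i}.
\]
The mean of $|\langle f_\zeta-\Pi f_\zeta,F\rangle|$ over the tuples $(\zeta_1,\dots,\zeta_{k-1},\zeta)\in I^k$ with distinct slopes is $O(R^{-c})$.
\end{prop}

\begin{proof}
Let $j_i$ be the slope of $\zeta_i$, and let $\sum'$ denote summation over the $j\in[1,J]$ different from all $j_i$. Put
\[
G=(1-\Pi)F,\qquad \Phi=\frac1J{\sum_j}'\,T_j^2(1-\Pi)^2F,\qquad V=\frac1J{\sum_j}'\,\|T_jG\|^2=\langle F,\Phi\rangle .
\]

\emph{Step 1: $\|\Phi\|^2\ll V/R$.} Let $\widehat T_j$ and $\widehat\Pi$ be the Fourier multipliers at the frequency $(\theta,\theta')$ dual to $(m,S)$. By Parseval's identity it suffices to show that
\begin{equation}\label{eq_multiplier}
(1-\widehat\Pi)^2\cdot\frac1J\sum_{j\le J}\widehat T_j^{\,2}\ll\frac1R .
\end{equation}
Call $j$ \emph{resonant} if $W_0(\theta'-j\theta)$ is within $R/U$ of an integer. If $j$ is not resonant, then $|\widehat T_j|\le1/R$. If no two resonant slopes differ by at most $R$, there are at most $J/R+1$ of them, and \eqref{eq_multiplier} follows. Otherwise $qW_0\theta$ is within $2R/U$ of an integer for some $1\le q\le R$. As $qW_0\mid W$, the numbers $W\theta$ and $W\theta'$ are then within $O_R(1/U)$ and $O_R(J/U)$ of integers, respectively. Hence $\widehat\Pi=1+O_R(JU'/U)=1+o(1)$, and \eqref{eq_multiplier} follows again.

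\emph{Step 2: $V$ has mean $O(R^{-c})$.} Let $F^*=\prod_{i<k}\nu(n_{\zeta_i})$. By \eqref{eq_majorant} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_V}
V\ll(\log R)^k\,(\E F^*)^{1/2}\,(\E F^*\Phi^2)^{1/2}.
\end{equation}
Expand $\Phi^2$, and fix the two slopes $j,j'$ and the shifts that come from $\Pi$. The forms occurring in $F^*\Phi^2$ are then, for $i<k$,
\[
n_{\zeta_i},\qquad n_{\zeta_i}+W_0(j_i-j)(y_1+y_2)+\text{const},\qquad n_{\zeta_i}+W_0(j_i-j')(y_3+y_4)+\text{const}.
\]
They make up a $\JJ$-system for $\JJ=\{j_1,\dots,j_{k-1},j,j'\}$, also when $j=j'$. By \eqref{eq_majorant} and Lemma~\ref{lem_remove} we may replace the factors of $F^*$ by $1$, one at a time, with a total error $\ll(\log R)^{2k}\eta^ce^{O(\eta)}$. By \eqref{eq_eta}, the difference $\E F^*\Phi^2-\|\Phi\|^2$ thus has mean absolute value $O(R^{-c})$.

Let $\overline V$ be the mean of $V$. Since $\E F^*$ has bounded mean, \eqref{eq_V} and Step~1 give
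\[
\overline V^{\,2}\ll(\log R)^{2k}\bigl(\overline V/R+R^{-c}\bigr).
\]
Hence $\overline V\ll R^{-c}$, with a smaller $c$.

\emph{Step 3: conclusion.} Let $j$ be the slope of $\zeta$. By \eqref{eq_invariant},
\[
\langle f_\zeta-\Pi f_\zeta,F\rangle=\langle f_\zeta,G\rangle=\langle f_\zeta,T_jG\rangle .
\]
By \eqref{eq_majorant}, the square of this quantity is $\ll(\log R)^2\,\E\,\nu(n_\zeta)(T_jG)^2+o(1)$. After expanding, the forms are $n_\zeta$ and $n_{\zeta_i}+W_0(j_i-j)y_e+\text{const}$, with $i<k$ and $e=1,2$. They make up a $\{j_1,\dots,j_{k-1},j\}$-system, so Lemma~\ref{lem_remove} removes the factor $\nu(n_\zeta)$ as in Step~2. What remains is $(\log R)^2\|T_jG\|^2$. Each slope has probability $O(1/J)$, so the mean of this is $\ll(\log R)^2\,\overline V\ll R^{-c}$.
\end{proof}

\subsection{The moments}

\begin{proof}[Proof of Theorem~\ref{thm_poisson}]
Let
\[
M_k=\delta^k\sum\E\,\one_{m\equiv S^2\,(3)}f_{\zeta_1}\cdots f_{\zeta_k},
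\]
where the sum is over the tuples in $I^k$ with distinct slopes. Thus $M_0=\frac13+o(1)$.

There are $(1+o(1))E_R(N)^2$ points $\zeta\in I$ with $\rho(\zeta)\le E_R(N)$. They are the lattice points of a growing triangle, so they are equidistributed modulo $W$. By \eqref{eq_invariant} and Lemma~\ref{lem_local}, at every point of $\Omega$ with $m\equiv S^2\pmod3$ we have
\[
\delta\sum_{\zeta\in I}\Pi f_\zeta=\delta E_R(N)^2\prod_{p\le R}\sigma_p(N)+O(1/R)=x^2+O(1/R).
\]
Omitting the $O(J)$ points $\zeta$ with $k-1$ given slopes changes the left side by $o(1)$. As $\delta|I|\ll1$, Proposition~\ref{prop_projection} yields
\[
M_k=\bigl(x^2+O(1/R)\bigr)M_{k-1}+O(R^{-c}).
\]
By induction $M_k/M_0=x^{2k}+O(R^{-c})$.

It remains to bound the contribution of the tuples of distinct points in which a slope is repeated. They form a proportion $O(1/J)$ of $I^k$. Since $t\ge0$ on $I$, two forms $n_\zeta$ with the same slope differ by a non-zero constant of size $O(J^2)$. So the $k$ forms define distinct hyperplanes modulo $p$ unless $p$ divides one of $O(1)$ non-zero integers of size $O(J^2)$. The proof of Lemma~\ref{lem_sieve} then gives $\E\prod\nu(n_{\zeta_i})\ll(\log\log J)^{O(1)}$. By \eqref{eq_majorant}, these tuples contribute $o(1)$.
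\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

In the first two subsections we keep the notation of Section~\ref{sec_poisson}.

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{main_law}]
Suppose that $\xi>0$, say $f_\zeta\ne0$. Then $z=S+\zeta$ is also admissible at the primes $p>R$, since an inert prime dividing $z$ and $N$ would divide $n_\zeta\in\B_R$. Proposition~\ref{prop_norm}(b) gives $\Delta(N)\le E_R(N)+1$.

Conversely, suppose that $\Delta(N)\le E_R(N)$. Write the element given by Proposition~\ref{prop_norm}(a) as $z=S+\zeta$, with $\zeta=(j+t\sqrt{-3})/2$. Then $0\le t\ll J$ and $\rho(\zeta)\le E_R(N)$. From $(2S+j)^2\ge12N-3t^2$ we get $j\ge-2$. Hence one of the following holds:
\begin{enumerate}[(i)]
\item $-2\le j\le0$ and $n_\zeta\in\B\cup\{0\}$;
\item $\zeta\in I$ and $n_\zeta\in\B\setminus\B_R$;
\item $\xi>0$.
\end{enumerate}
For fixed $S$ and $\zeta$, the number $n_\zeta$ runs through $2S-1$ consecutive integers as $m$ varies. In case (i) there are $O(J)$ choices of $\zeta$, and $n_\zeta\ll Y$. So (i) has probability $O(J\delta)=o(1)$. By Lemma~\ref{lem_landau} and $C-C_R\ll1/R$, case (ii) has probability $O(|I|\delta/R)=O(1/R)$. Thus
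\[
\Prob\bigl(\Delta(N)\le E_R(N)\bigr)-O(1/R)\le\Prob(\xi>0)\le\Prob\bigl(\Delta(N)\le E_R(N)+1\bigr).
\]
Now $\log N\sim2\log Y$, and $|\log(\kappa(N)/\kappa_R(N))|$ has mean $O(1/R)$. We apply Theorem~\ref{thm_poisson}, let $R\to\infty$, and use the continuity of $e^{-x^2}$. This gives
\[
\Prob\bigl(\Delta(N)>x\,\kappa(N)^{-1/2}(\log N)^{1/4}\bigr)\longrightarrow e^{-x^2}\qquad(Y\to\infty).
\]
Summing over dyadic ranges of $Y$ completes the proof.
\end{proof}

\subsection{Networks with a unit step}

\begin{proof}[Proof of Theorem~\ref{main_unit}]
Call $(m,S,\zeta)\in\Omega\times I$ \emph{bad} if $m\equiv S^2\pmod 3$, $z=S+\zeta$ is admissible and $n=n_\zeta\in\B$, but $\alpha=(\omega z-w)/\sqrt{-3}$ is divisible by a rational prime for every $w\equiv z\pmod{\sqrt{-3}}$ of norm $n$.

By the previous proof, if $x$ is large, then with probability close to $1$ the element $z$ of Proposition~\ref{prop_norm}(a) has the form $S+\zeta$ with $\zeta\in I$. If this triple is not bad, Proposition~\ref{prop_norm}(b) gives $d_1(N)=d(N)$. So it suffices to show that, for fixed $x$, there are $o(Y^2)$ bad triples.

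We shall use two counts. For a given slope $j$ we have $n\ll jY$, so there are $O(\delta jY)$ possible $n\in\B$. For given $\zeta$ and $n$, the value of $S$ lies in an interval of length $O(Y/j)$ and determines $m$.

\emph{Step 1: small primes.} Let $Q=\prod_{p\le R}p^2$. Call $n\in\B$ \emph{rich} if for each $p\le R$ it has a prime factor $|\pi_p|^2$, where $\pi_p\in\OO$ satisfies
\[
\pi_p\equiv\omega\pmod{p^2},\qquad\pi_p\equiv1\pmod{Q/p^2}.
\]
By the prime ideal theorem for ray classes, the primes $|\pi_p|^2$ of this kind have a divergent sum of reciprocals. If $q$ is a product of split primes, the multiples of $q$ in $\B$ form the set $q\B$, which has relative density $1/q$. By inclusion and exclusion, the elements that are not rich have relative density zero in $\B$. They account for $o(\delta|I|Y^2)=o(Y^2)$ triples.

Let $n$ be rich and take $w$ as in Proposition~\ref{prop_norm}(b). The three numbers $\alpha_i=(\omega z-\omega^iw)/\sqrt{-3}$ satisfy
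\[
\alpha_0=\alpha,\qquad\alpha_2=-\omega^2\beta,\qquad\alpha_0+\omega\alpha_1+\omega^2\alpha_2=0 .
\]
Hence a prime $p$ divides at most one of them. If $p\le R$ divides $\alpha$, replace $w$ by whichever of $w\bar\pi_p/\pi_p$ and $w\pi_p/\bar\pi_p$ is integral. This preserves the norm. It multiplies $w$ by $\omega$ or $\omega^2$ modulo $p^2$, and by $1$ modulo $Q/p^2$. So the new $\alpha$ is not divisible by $p$, while $\alpha$ and $\beta$ are unchanged modulo the other primes up to $R$.

Repeating this, we find $w$ for which $\alpha$ is integral and has no rational prime factor up to $R$. This property depends only on $w$ and on $z$ modulo $Q$. We fix one such $w$ for each rich $n$ and each class of $z$ modulo $Q$ that occurs with it.

\emph{Step 2: large primes.} Fix a rich $n$, a slope $j$, and the classes of $S$ and $t$ modulo $2Q$. This fixes $w$. Write $\bar\omega w=b_0+b\omega$, so that $|b|\ll Y^{2/3}$. In a bad triple some $p>R$ divides $\alpha$, and then
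\[
S+\tfrac12(j+t)+t\omega=z\equiv b_0+b\omega\pmod p .
\]
Thus $p\mid t-b$, and for given $t$ the value of $S$ lies in one class modulo $p$. If $t\ne b$, then $p\ll Y^{2/3}$, so there are $O(Y/(jQp))$ choices of $S$. For given $p$ there are $O(J/(Qp)+1)$ choices of $t$. Only $O(J\log Y)$ primes divide one of the non-zero numbers $t-b$, and the sum of their reciprocals is $O(\log\log Y)$. Including the value $t=b$, the number of bad pairs $(S,t)$ is therefore
\[
\ll\frac{Y}{jQ}\Bigl(\frac{J}{QR}+\log\log Y\Bigr).
\]
Summing over the $O(Q^2)$ classes, over $n$ and over $j$, we get $\ll\delta J^2Y^2(1/R+o(1))$ bad triples. Since $\delta J^2\ll1$ and $R$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Large values}

\begin{proof}[Proof of Theorem~\ref{main_bounds}(a)]
Let $K$ be large. For each inert $p\le3K+2$ let $p^{e_p}$ be the least power of $p$ exceeding $3K+2$, and let $P$ be the product of these powers. Then $P>K$, and $\log P\ll K$ by Chebyshev's bound. Choose $m$ with
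\[
0<m\le3P,\qquad 3\mid m,\qquad 3m\equiv2\pmod P .
\]
Put $S=3P$ and $N=(S^2-m)/3$. Then $S-1<\sqrt{3N}<S$ and $\log N\ll K$.

Suppose that $\Delta(N)\le c\sqrt K$, with a small absolute constant $c$. By Proposition~\ref{prop_norm}(a) there is $\zeta\in\OO$ with $|\zeta|^2\le K$ such that $n=|S+\zeta|^2-3N\in\B\cup\{0\}$. Since $P\mid S$,
\[
3n\equiv3|\zeta|^2+2\pmod P .
\]
The right side is a positive integer congruent to $2$ modulo $3$, so some inert prime $p$ divides it to an odd power. This power is less than $p^{e_p}$. Hence $p$ divides $n$ to exactly the same power, a contradiction. So $\Delta(N)>c\sqrt K\gg\sqrt{\log N}$, and $N\to\infty$ with $K$.
\end{proof}

\subsection{The upper bound}

Let $D>1$ be a fundamental discriminant with $D\equiv1\pmod3$. A form $[A,B,C']$ of positive discriminant determines the geodesic $A|\tau|^2+B\operatorname{Re}\tau+C'=0$ in the upper half-plane $\mathbb H$. Consider the forms of discriminant $D$ with $3\mid A$ and with $B$ in a fixed class modulo $6$ whose square is $D$ modulo $12$. They give one closed geodesic on $\Gamma_0(3)\backslash\mathbb H$ for each narrow ideal class \cite[Section 2]{HN}. Let $\WW(\varphi)$ be the sum of the integrals of $\varphi$ over these geodesics with respect to arc length. We use the following known results.

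\begin{enumerate}[(i)]
\item By the class number formula and Siegel's theorem, $\WW(1)\gg D^{1/2-\eps}$.
\item Let $\varphi$ be an $L^2$-normalized Maass newform of level $1$ or $3$ with spectral parameter $r_\varphi$. The explicit forms of Waldspurger's formula \cite{DIT,MW,Popa} give
\[
|\WW(\varphi)|^2\ll D^{1/2}(1+|r_\varphi|)^{-1+\eps}L(\tfrac12,\varphi)L(\tfrac12,\varphi\times\chi_D).
\]
By Hecke's formula \cite{DIT}, the same bound holds for the Eisenstein series $E(\cdot,\frac12+ir)$ of level $1$, with $|\zeta(\frac12+ir)L(\frac12+ir,\chi_D)|^2$ in place of the two central values.
\item Let $D'$ be $1$ or $D$. The values $L(\frac12,\varphi\times\chi_{D'})$ are non-negative, and by Andersen and Wu \cite[Theorem 4.1 and Corollary 4.2]{AW},
\[
\sum_{|r_\varphi|\le X}L(\tfrac12,\varphi\times\chi_{D'})^3\ll(D'X^2)^{1+\eps}\qquad(X\ge1).
\]
Also $L(\frac12+ir,\chi_{D'})\ll(D'(1+|r|))^{1/6+\eps}$, by Petrow and Young \cite{PY}.
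\end{enumerate}

The old part of an orthonormal Hecke basis for $\Gamma_0(3)$, and its Eisenstein series, are combinations with bounded coefficients of $\varphi(\tau)$ and $\varphi(3\tau)$, with $\varphi$ of level $1$. Each of the maps $\tau\mapsto\tau$ and $\tau\mapsto3\tau$ carries our geodesics to the geodesics of level $1$ and discriminant $D$. So (ii), (iii) and H\"older's inequality on dyadic ranges give
\begin{equation}\label{eq_weyl}
\sum_{|r_\varphi|\le X}|\WW(\varphi)|^2\ll D^{5/6+\eps}X^{1+\eps}.
\end{equation}
Here and below, a sum over $\varphi$ runs over the whole non-constant spectrum of $\Gamma_0(3)$ and includes the integrals over the Eisenstein series.

\begin{prop}\label{prop_small}
Let $M>0$ and $M\equiv1$ or $4\pmod{12}$. Then there are integers $a,b,c$ with
\[
b^2-12ac=M,\qquad|2a+b+2c|\ll_\eps M^{4/9+\eps}.
\]
\end{prop}

\begin{proof}
The equation is always solvable, so we may assume that $M$ is large. If $M=b^2$, take $a=0$ and $c=-\lfloor b/2\rfloor$. Otherwise $M=q^2D$, with $D$ as above and $3\nmid q$. Let $\tau_0=(3+\sqrt{-3})/6$. The distance from $\tau_0$ to the geodesic of a form $[3a,b,c]$ of discriminant $M$ has hyperbolic sine
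\begin{equation}\label{eq_distance}
\frac{\bigl|3a|\tau_0|^2+b\operatorname{Re}\tau_0+c\bigr|}{\sqrt M\operatorname{Im}\tau_0}=\frac{\sqrt3\,|2a+b+2c|}{\sqrt M}.
\end{equation}
It therefore suffices to find such a geodesic within distance $1/T$ of $\tau_0$, where $T=M^{1/18-\eps}$ and $\eps$ is small.

Let $k_T\ge0$ be a smooth radial bump of mass $1$ on $\mathbb H$, supported at distance at most $1/T$. Its Selberg transform is $\ll_A(1+|r|/T)^{-A}$. Put
\[
\Psi(\tau)=\mathop{\E}_{\tau'}\ \sum_{\gamma\in\Gamma_0(3)/\pm1}k_T(\gamma\tau,\tau'),
\]
where $\tau'$ runs over the Hecke points $(q_1\tau_0+i)/q_2$, with $q_1q_2=q$ and $0\le i<q_2$. By the bound of Kim and Sarnak \cite{KS} for Hecke eigenvalues, $|\E_{\tau'}\varphi(\tau')|\ll q^{-1/4}|\varphi(\tau_0)|$. Moreover, $\sum_{|r_\varphi|\le X}|\varphi(\tau_0)|^2\ll X^2$ by \cite[Proposition 7.2]{Iwaniec}. We expand $\Psi$ spectrally and apply the Cauchy--Schwarz inequality and \eqref{eq_weyl} on dyadic ranges. For every $\eps'>0$ this gives
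\[
\WW(\Psi)=\frac{\WW(1)}{\operatorname{vol}(\Gamma_0(3)\backslash\mathbb H)}+O\bigl(q^{-1/4}D^{5/12}T^{3/2}M^{\eps'}\bigr).
\]
Since $T^{3/2}=q^{1/6}D^{1/12}M^{-3\eps/2}$, it follows from (i) that $\WW(\Psi)>0$.

Hence some form $\mathcal Q$ of discriminant $D$, with first coefficient divisible by $3$, has its geodesic within $1/T$ of a point $(q_1\tau_0+i)/q_2$. The form $\mathcal Q(q_1X_1+iX_2,\,q_2X_2)$ has discriminant $M$ and first coefficient divisible by $3$. Its geodesic passes within $1/T$ of $\tau_0$, and \eqref{eq_distance} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_bounds}(b)]
By the sieve of Eratosthenes there is an integer $s$ coprime to $3N$ with $0<s-\sqrt{12N}\ll N^\eps$. Then $M=s^2-12N\ll N^{1/2+\eps}$ satisfies the hypothesis of Proposition~\ref{prop_small}. Take $a,b,c$ from that proposition and put $t=2a+b+2c$. As $t\equiv s\pmod2$, the number $z=(s+t\sqrt{-3})/2$ lies in $\OO$. It is admissible because its trace $s$ is coprime to $3N$. Moreover,
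\[
|z|^2-3N=\frac{M+3t^2}{4}=\frac{(2b+3a+3c)^2+3(a-c)^2}{4}\in\B .
\]
Proposition~\ref{prop_norm}(b) gives $\Delta(N)\ll N^\eps+|t|\ll N^{2/9+2\eps}$ for small $\eps$.
\end{proof}

Finally, $d(N;a,b)$ is the least $d$ for which the $d$-fold sumset of $\{0,a,b\}$ is $\Z/N\Z$. It does not change when this set is translated or multiplied by a unit. A prime factor of $N$ divides at most one of $a$, $b$ and $a-b$. If $N$ has at most two distinct prime factors, one of these three numbers is therefore a unit. Then $d_1(N)=d(N)$, and Theorem~\ref{main_bounds}(b) also holds for $\Delta_1(N)$.

\begin{thebibliography}{99}
\small

\bibitem{ASZ} F.~Aguil\'o, E.~Sim\'o and M.~Zaragoz\'a, Optimal double-loop networks with non-unit steps, \emph{Electron. J. Combin.} 10 (2003), R2.

\bibitem{AW} N.~Andersen and H.~Wu, Hybrid subconvexity and the partition function, arXiv:2204.14196.

\bibitem{Baier} S.~Baier, Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$: a spectral approach, arXiv:2610.15706.

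\bibitem{BCH} J.-C.~Bermond, F.~Comellas and D.~F.~Hsu, Distributed loop computer networks: a survey, \emph{J. Parallel Distrib. Comput.} 24 (1995), 2--10.

\bibitem{Chojecki} P.~Chojecki, Bounded representations by $x^2+y^2-z^2$, arXiv:2603.18087.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015), 733--762.

\bibitem{Duke} W.~Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988), 73--90.

\bibitem{DIT} W.~Duke, \"O.~Imamo\u{g}lu and \'A.~T\'oth, Geometric invariants for real quadratic fields, \emph{Ann. of Math.} 184 (2016), 949--990.

\bibitem{EH} P.~Erd\H{o}s and D.~F.~Hsu, Distributed loop network with minimum transmission delay, \emph{Theoret. Comput. Sci.} 100 (1992), 223--241.

\bibitem{FYAV} M.~A.~Fiol, J.~L.~A.~Yebra, I.~Alegre and M.~Valero, A discrete optimization problem in local networks and data alignment, \emph{IEEE Trans. Comput.} 36 (1987), 702--713.

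\bibitem{FKR} T.~Freiberg, P.~Kurlberg and L.~Rosenzweig, Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers, arXiv:1701.01157.

\bibitem{FI} J.~Friedlander and H.~Iwaniec, Small representations by indefinite ternary quadratic forms, in \emph{Number Theory and Related Fields}, Springer, 2013.

\bibitem{GT} B.~Green and T.~Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.

\bibitem{Heimrath} J.~Heimrath, Poisson statistics for values of binary quadratic forms in short intervals, arXiv:2611.32160.

\bibitem{HN} P.~Humphries and A.~C.~Nordentoft, Sparse equidistribution of geometric invariants of real quadratic fields, arXiv:2211.05890.

\bibitem{HR} P.~Humphries and M.~Radziwi{\l}{\l}, Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics, \emph{Comm. Pure Appl. Math.} 75 (2022), 1936--1996.

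\bibitem{Hwang} F.~K.~Hwang, A complementary survey on double-loop networks, \emph{Theoret. Comput. Sci.} 263 (2001), 211--229.

\bibitem{HX} F.~K.~Hwang and Y.~H.~Xu, Double loop networks with minimum delay, \emph{Discrete Math.} 66 (1987), 109--118.

\bibitem{Iwaniec} H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} H.~H.~Kim and P.~Sarnak, Refined estimates towards the Ramanujan and Selberg conjectures, Appendix 2 to H.~H.~Kim, \emph{J. Amer. Math. Soc.} 16 (2003), 139--183.

\bibitem{MS} J.~Marklof and A.~Str\"ombergsson, Diameters of random circulant graphs, \emph{Combinatorica} 33 (2013), 429--466.

\bibitem{MW} K.~Martin and D.~Whitehouse, Central $L$-values and toric periods for $\mathrm{GL}(2)$, \emph{Int. Math. Res. Not.} 2009, 141--191.

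\bibitem{PY} I.~Petrow and M.~P.~Young, The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound, \emph{Duke Math. J.} 172 (2023), 1879--1960.

\bibitem{Popa} A.~A.~Popa, Central values of Rankin $L$-series over real quadratic fields, \emph{Compos. Math.} 142 (2006), 811--866.

\bibitem{Richards} I.~Richards, On the gaps between numbers which are sums of two squares, \emph{Adv. Math.} 46 (1982), 1--2.

\bibitem{Rodseth} \O.~J.~R{\o}dseth, Weighted multi-connected loop networks, \emph{Discrete Math.} 148 (1996), 161--173.

\bibitem{SZ} Y.-C.~Sun and L.~Zhao, The optimal scale in Linnik's microsquare problem for almost all integers, arXiv:2609.13894.

\bibitem{Tenenbaum} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem{WC} C.~K.~Wong and D.~Coppersmith, A combinatorial problem related to multimodule memory organizations, \emph{J. ACM} 21 (1974), 392--402.

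\end{thebibliography}

\end{document}
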